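\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Revlex}{Revlex}

\title{Compatibly split subvarieties of the Hilbert scheme\\
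of points in the plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Work over an algebraically closed field of odd characteristic $p$, and give
$\Hilb^n(\bA^2)$ the Frobenius splitting that Kumar and Thomsen obtain from the
standard splitting of the plane. Rajchgot classified the compatibly split
subvarieties of the affine patch $U_{\langle x,y^n\rangle}$, by an argument valid
for $p>n!$. We prove her classification by a short induction: the subschemes
through the origin form a copy of the previous patch, splitting included. The
proof works for $p>n$, and this bound is sharp.

We then recover the defining ideals and Stanley--Reisner degenerations of these
subvarieties, and show that all of the subvarieties are Cohen--Macaulay. The same
tools give her classification on the whole Hilbert scheme for $n\le4$, and prove
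the one she conjectured for $n=5$.
\end{abstract}

\section*{Introduction}

Fix an algebraically closed field $k$ of odd characteristic $p$, and write
$H_n=\Hilb^n(\bA^2_k)$. The standard Frobenius splitting of the plane gives rise to
a splitting of $H_n$ (see \cite{KT}). The problem of listing its compatibly split
subvarieties is the subject of Rajchgot's thesis \cite{R}. Her answer for arbitrary
$n$ concerns the open patch
\[
U_n=U_{\langle x,y^n\rangle}
=\{\langle f(y),\,x-g(y)\rangle \mid f\text{ monic of degree }n,\ \deg g<n\}
\cong\bA^{2n}.
\]
To state it, encode the point $(f,g)\in U_n$ as a single monic polynomial of degree $2n$,
\[
P(z)=f(z^2)+z\,g(z^2)=z^{2n}+P_{2n-1}z^{2n-1}+\dots+P_0,
\]
as one does in Routh--Hurwitz theory. For $m,s\ge0$ with $m+2s\le2n$, put
\[
Y_{m,s}=Y^n_{m,s}=\{P=z^m\,h(z^2)\,Q(z)\mid h,Q\text{ monic},\ \deg h=s\},
\]
and let $Y_{m,s}$ be empty for other indices. Equivalently,
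$y^{\lceil m/2\rceil}h$ divides $f$ and $y^{\lfloor m/2\rfloor}h$ divides $g$ for some
monic $h$ of degree $s$. Multiplication of monic polynomials is a finite map, so
$Y_{m,s}$ is closed and irreducible of dimension $2n-m-s$.

\begin{main}[{cf.\ \cite[Proposition 2.3.6]{R}}]
If $p>n$, then the compatibly split subvarieties of $U_n$ are exactly the $(n+1)^2$
varieties $Y_{m,s}$.
\end{main}

In the labels of \cite{R}, $Y_{2u,s}$ is $(s,u,n-s-u,+0)$, $Y_{1,s}$ is
$(s,0,n-s-1,+1)$, and $Y_{2u-1,s}$ is $(s,u,n-s-u,+1)$ for $u\ge2$. The statement in
\cite{R} carries only the standing hypothesis $p>2$, but its proof uses
\cite[Proposition 2.1.1]{R}, which assumes $p>n!$. The classification is false
whenever $2<p\le n$ (see Remark \ref{r:sharp}).

The case $n=2$ already shows how our proof goes. Five of the nine subvarieties have
$m\le1$. Their general member is a pair of distinct points, $m$ of them on the
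$x$-axis and $s$ on the $y$-axis. The other four lie in
$Y_{2,0}=\{\langle y^2+P_2y,\ x-P_3y\rangle\}$. They are the coordinate subspaces of
this plane, which is the answer for $n=1$. In general, the map
$(f,g)\mapsto(yf,yg)$ identifies $U_{n-1}$ with the locus in $U_n$ of subschemes
through the origin. It respects the splittings because it moves the points of a
subscheme by a monomial substitution. Off this locus, the answer can be read from
the symmetric product.

The proof in \cite{R}, which is the only earlier one we know of, has three stages.
It reduces to the punctual Hilbert scheme, using $\Hilb^n(\bP^2)$ and a theorem of
Speyer (see \cite{S}). It then reduces to torus-stable curves, using moment
polyhedra. Finally it excludes $n-2$ curves by a Gr\"obner basis computation and
Knutson's degeneration theorem (see \cite{K}). For the Main Theorem we keep only
Speyer's idea of taking a trace, in the easy case of a finite group. For related
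work, not used here, see \cite{Ran} on incidence with a smooth curve, \cite{MPS} on
symplectic leaves of Hilbert schemes, and \cite{P} on splittings of moduli spaces
over Poisson surfaces.

Section \ref{s:back} contains background, and the Main Theorem is proved in
Subsection \ref{s:main}. The rest of the paper treats the companion results of
\cite{R}. Subsections \ref{s:ideals}--\ref{s:comb} give the ideals, degenerations
and simplicial complexes of the $Y_{m,s}$. We prove Cohen--Macaulayness directly and
for every $Y_{m,s}$, so we do not need, and do not reprove, the vertex decompositions
used in \cite{R} for some of them. Section \ref{s:small} treats all of $H_n$ for
$n\le5$ and proves \cite[Conjectures 2.2.7 and 2.2.9]{R}. No machine computation is
used.

\section{Background}\label{s:back}

\subsection{Frobenius splitting}

A \textbf{splitting} of a $k$-algebra $A$ is an additive map $\phi:A\to A$ with
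$\phi(a^pb)=a\phi(b)$ and $\phi(1)=1$. Splittings localize, so the notion makes sense
for varieties. Our varieties are irreducible, and subvarieties are closed. An ideal
$J$ with $\phi(J)\subseteq J$, or the subscheme it defines, is \textbf{compatibly
split}; we say \textbf{split} for short. A split subscheme inherits a splitting. We
use the following elementary facts freely (see
\cite[Lemma 1.1.7 and Proposition 1.2.1]{BK}). Split ideals are radical. Sums,
intersections and minimal primes of split ideals are split. A subvariety meeting an
open set $V$ is split if and only if its intersection with $V$ is.

The \textbf{standard splitting} of $\bA^N$ sends a term $cw^\alpha$ to
$c^{1/p}w^{\alpha/p}$. Here and below, anything with a non-integral exponent or
degree is read as zero. If $X$ has a splitting, we give $X\times\bA^N$ the splitting
$aw^\alpha\mapsto\phi(a)w^{\alpha/p}$.

A rational map $\rho:X\dashrightarrow X'$ is a \textbf{split map} if
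$\rho^*\phi=\phi\rho^*$ on its domain of definition. It is enough to check this on a
non-empty open subset of $X$. If $Z\subseteq X$ is a split subvariety meeting the
domain, the identity shows that $\overline{\rho(Z)}$ is split and that $\rho|_Z$ is a
split map. For the standard splittings, birational monomial maps and inclusions of
coordinate subspaces are split maps.

We need two known lemmas, and include their proofs.

\begin{lemma}\label{l:graded}
Let $A$ be $\bZ^N$-graded, with $\phi(A_\alpha)\subseteq A_{\alpha/p}$. Then every
split ideal is homogeneous. In particular, the split subvarieties of $X\times\bA^N$
are the products $Z\times L$, with $Z\subseteq X$ split and $L$ a coordinate subspace.
\end{lemma}

\begin{proof}
Let $b=\sum b_\alpha$ lie in a split ideal. Choose $e$ so that the degrees occurring
in $b$ are distinct modulo $p^e$. Then $b_\alpha=\phi^e(b_\alpha^{p^e-1}b)$ lies in
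the ideal. For the last statement we may take $X$ affine. A $\bZ^N$-homogeneous prime
of $k[X][w_1,\dots,w_N]$ is generated by a prime of $k[X]$ and some of the $w_i$, and
it is split exactly when that prime is.
\end{proof}

The next argument is a form of Speyer's \cite{S}; see \cite{CF} for a general theory.
For an action of a finite group $G$, write $\tr=\sum_{\gamma\in G}\gamma$.

\begin{lemma}\label{l:quot}
Let a finite group $G$ of order prime to $p$ act on a variety $X=\Spec A$, commuting
with a splitting. Give $X/G$ the restricted splitting. Then the split subvarieties of
$X/G$ are the images of those of $X$.
\end{lemma}

\begin{proof}
The images are split, because $X\to X/G$ is a split map. Conversely, let
$J\subseteq A^G$ be a split prime, and put $J'=\{b\in A\mid\tr(bA)\subseteq J\}$. This
ideal is split, since $\tr(\phi(b)c)=\phi(\tr(bc^p))$. As $\tr(A)=A^G$, we have
$J'\cap A^G=J$. Now $J'$ is the intersection of its minimal primes, which are split,
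and one of them must contract to the prime $J$.
\end{proof}

\subsection{The splitting of the Hilbert scheme}

The variety $H_n$ is smooth of dimension $2n$. The Hilbert--Chow morphism
$\Psi:H_n\to(\bA^2)^n/S_n$ is projective, and is an isomorphism over the locus of
distinct points (see \cite{Fo}). So the function field of $H_n$ is $K^{S_n}$, where
$K=k(x_1,y_1,\dots,x_n,y_n)$. Kumar and Thomsen \cite[Theorem 2]{KT} show that the
standard splitting of $K$, restricted to $K^{S_n}$, preserves $\mathcal O_{H_n}$. This
is the splitting under study. By its definition, $\Psi$ and the natural map
$\pi:(\bA^2)^n\dashrightarrow H_n$ are split maps. Lemmas \ref{l:graded} and
\ref{l:quot} therefore give the following.

\begin{corollary}\label{c:chow}
If $p>n$ and $Y\subseteq H_n$ is a split subvariety, then $\Psi(Y)$ is the image of a
coordinate subspace $L_1\times\dots\times L_n\subseteq(\bA^2)^n$. In particular, a
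general member of $Y$ is reduced away from the origin.\qed
\end{corollary}

\subsection{Splittings in local coordinates}\label{s:local}

This subsection is not needed for the Main Theorem. Let $w_1,\dots,w_N$ be local
coordinates on a smooth variety. Each function is uniquely a sum
$\sum c_\alpha^pw^\alpha$ over $0\le\alpha_i<p$, and $\Tr$ sends it to
$c_{(p-1,\dots,p-1)}$. Every splitting is locally $\Tr(\sigma\,\cdot\,)$ for a regular
function $\sigma$, and $\sigma\,(dw_1\wedge\dots\wedge dw_N)^{1-p}$ is a global section
of $\omega^{1-p}$, independent of the coordinates (see \cite[Section 1.3]{BK}). The
standard splitting has $\sigma=(w_1\cdots w_N)^{p-1}$. Fedder's criterion \cite{Fe}
says that
\begin{equation}\label{e:fedder}
J\text{ is split}\iff\sigma J\subseteq J^{[p]}:=\langle c^p\mid c\in J\rangle .
\end{equation}
Hence $\sigma$ vanishes on every proper split subvariety, and to order at least $p-1$
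on a split divisor.

\section{The affine patch $U_{\langle x,y^n\rangle}$}

\subsection{The compatibly split subvarieties}\label{s:main}

A set of $n$ distinct points $(x_i,y_i)$ belongs to $U_n$ exactly when the $y_i$ are
distinct. In that case $f=\prod(y-y_i)$ and $g(y_i)=x_i$. The members of $U_n$ that
contain the origin form the linear subspace $Y_{2,0}=\{f(0)=g(0)=0\}$. The Main
Theorem rests on one observation.

\begin{lemma}\label{l:shift}
The closed embedding $\iota:U_{n-1}\to U_n$, $(f,g)\mapsto(yf,yg)$, is a split map. Its
image is $Y^n_{2,0}$, and $\iota(Y^{n-1}_{m,s})=Y^n_{m+2,s}$.
\end{lemma}

\begin{proof}
The second sentence holds because $\iota$ multiplies $P$ by $z^2$. For the first, note
that $\iota\circ\pi=\pi\circ\tilde\iota$, where
\[
\tilde\iota\big((x_1,y_1),\dots,(x_{n-1},y_{n-1})\big)
=\big((x_1y_1,y_1),\dots,(x_{n-1}y_{n-1},y_{n-1}),(0,0)\big).
\]
The map $\tilde\iota$ is a birational monomial map followed by the inclusion of a
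coordinate subspace, and $\pi$ is defined at a general point of that subspace. So
$\iota\circ\pi$ is a split map. Since $\pi^*$ is injective and commutes with $\phi$, so
is $\iota$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use induction on $n$, starting from the point $U_0$. By Lemma \ref{l:shift}, the
split subvarieties contained in $Y_{2,0}$ are the images under $\iota$ of those of
$U_{n-1}$. These are the $Y_{m,s}$ with $m\ge2$.

Consider a coordinate subspace $L=L_1\times\dots\times L_n$ in which $m$ factors are
the $x$-axis, $s$ are the $y$-axis, and the others are $\bA^2$. A general point of $L$
has distinct entries, so $\overline{\pi(L)}$ is a split subvariety of $H_n$ of
dimension $2n-m-s$. If $m\ge2$, it misses the open set $U_n$, since two of the $y_i$
vanish. If $m\le1$, its general member lies in $Y_{m,s}$, and comparing dimensions
gives $\overline{\pi(L)}\cap U_n=Y_{m,s}$. Thus every $Y_{0,s}$ and $Y_{1,s}$ is split.

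Finally, let $Y\subseteq U_n$ be a split subvariety not contained in $Y_{2,0}$. By
Corollary \ref{c:chow}, $\Psi(\overline Y)$ is the image of a coordinate subspace $L$. A
general member of $Y$ misses the origin, so no factor of $L$ is the origin, and $L$ is
of the kind just considered. As $\Psi$ is an isomorphism over the locus of distinct
points, $\overline Y=\overline{\pi(L)}$. Hence $Y$ is some $Y_{0,s}$ or $Y_{1,s}$.
\end{proof}

\begin{remark}\label{r:sharp}
The proof shows that the $Y_{m,s}$ are split for every odd $p$, which is all that the
rest of this section uses. If $p\le n$, there are other split subvarieties. Indeed,
$Y_{0,n}=\{g=0\}$ is $\Spec k[y_1,\dots,y_n]^{S_n}$, with the restriction of the
standard splitting. The ideal $\tr(k[y_1,\dots,y_n])$ is non-zero and split, and it
vanishes at $f=(y-1)^n$ because $n!=0$ in $k$. So a proper split subvariety of
$Y_{0,n}$ passes through this point. But every $Y_{m,s}$ through this point has $m=0$,
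and so contains $Y_{0,n}$.
\end{remark}

\subsection{Coordinates and defining ideals}\label{s:ideals}

The coordinates $a_i,b_i$ on $U_n$ used in \cite{R} can be defined by
\[
f=y^n-b_1y^{n-1}-\dots-b_n,\qquad
g/f=a_ny^{-1}+a_{n-1}y^{-2}+\dots+a_1y^{-n}+O(y^{-n-1}).
\]
For fixed $f$, the $a_i$ and the coefficients $g_j$ of $g$ differ by a unitriangular
change of variables. Let $M_n$ be the matrix of multiplication by $g$ on
$k[y]/\langle f\rangle$ in the monomial basis. Up to sign and transposition it is the
matrix of \cite[Definition 2.3.2]{R}. We view $M_{n-1}$ as a matrix of polynomials in
the $a_i,b_i$ with $i<n$.

\begin{proposition}[{cf.\ \cite[Proposition 2.3.11]{R}}]\label{p:ideals}
Put $t=n-s-\lceil m/2\rceil$. The ideal of $Y_{m,s}$ is generated by
$P_0,\dots,P_{m-1}$ and the minors of size $t+1$ of $M_n$ (for $m$ even) or of
$M_{n-1}$ (for $m$ odd).
\end{proposition}

We prepare for the proof with two identities and a lemma. On $\{b_n=0\}$, write
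$f=y\bar f$ and $g=\bar g+a_n\bar f$, with $(\bar f,\bar g)\in U_{n-1}$. Then
$g/f=y^{-1}(a_n+\bar g/\bar f)$, so the coordinates of $(\bar f,\bar g)$ are the
$a_i,b_i$ with $i<n$. A polynomial divides $\bar f$ and $g$ exactly when it divides
$\bar f$ and $\bar g$. So, inside $\{b_n=0\}=U_{n-1}\times\bA^1_{a_n}$,
\begin{equation}\label{e:odd}
Y^n_{2u+1,s}=Y^{n-1}_{2u,s}\times\bA^1_{a_n}.
\end{equation}
Next, for $m<2n$ we have equalities of schemes
\begin{equation}\label{e:cut}
Y_{m,s}\cap\{P_m=0\}=Y_{m,s}\cap Y_{m+1,0}=Y_{m+1,s}\cup Y_{m+2,s-1}.
\end{equation}
The second holds on points because $P_m=h(0)Q(0)$, and an intersection of split
subvarieties is reduced.

\begin{lemma}\label{l:minors}
Let $\delta_n=x_1y_1\cdots x_ny_n=\pm b_n\det M_n$. In the coordinates $a_i,b_i$, the
splitting of $U_n$ is $\Tr(\delta_n^{p-1}\,\cdot\,)$. For $1\le r\le n$, the ideal $J_r$
generated by the minors of size $r$ of $M_n$ is split.
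\end{lemma}

\begin{proof}
Let $\Delta=\det(y_i^{j-1})$. Since $x_i=g(y_i)$, the top forms of our coordinate
systems satisfy
\[
dx\wedge dy=\pm\Delta\,dg\wedge dy=\pm\,dg\wedge db=\pm\,da\wedge db .
\]
So $\sigma=\delta_n^{p-1}$ in the coordinates $a_i,b_i$, and
$\sigma=(\delta_n/\Delta)^{p-1}$ in the coordinates $g_j,y_i$.

Let $A=k[U_n]$, and let $\tilde A=A[y_1,\dots,y_n]\subseteq K$, the polynomial ring in
the $g_j,y_i$. The determinant of $n$ elements $v_j$ of $A[y]/\langle f\rangle$, in the
monomial basis, is $\det(v_j(y_i))/\Delta$. By Laplace expansion, $J_r$ is generated by
the determinants of the tuples
$gy^{\alpha_1},\dots,gy^{\alpha_r},y^{\alpha_{r+1}},\dots,y^{\alpha_n}$ with
$\alpha_j\ge0$. Such a determinant equals
$\tr(\theta\,y_1^{\alpha_1}\cdots y_n^{\alpha_n})$, where $\theta=x_1\cdots x_r/\Delta$
and $\tr$ is the sum over $S_n$. Hence $J_r=\tr(\theta\tilde A)$. For $F\in\tilde A$,
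computing in the coordinates $g_j,y_i$ gives
\[
\phi(\theta F)=\Tr\big((\delta_n/\Delta)^{p-1}\theta F\big)
=\theta\,\Tr\big((x_{r+1}\cdots x_n\,y_1\cdots y_n)^{p-1}F\big)\in\theta\tilde A .
\]
As $\phi$ commutes with $\tr$, it preserves $J_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ideals}]
Let $m=2u$. The ideal $\langle P_0,\dots,P_{m-1}\rangle$ of $Y_{m,0}$ is split, and so
is $J_{t+1}$ (with $J_{n+1}=0$). Their sum is therefore radical. The rank of $M_n$ is
$n-\deg\gcd(f,g)$. So the sum vanishes exactly where $y^u$ divides $f$ and $g$ and
$\deg\gcd(f,g)\ge u+s$, that is, on $Y_{m,s}$. The odd case follows from the even case
for $U_{n-1}$, by applying \eqref{e:odd} to $Y_{m,s}$ and to $Y_{m,0}$.
\end{proof}

\subsection{A Gr\"obner degeneration}

Let $\Revlex_{b}$ keep the terms of a polynomial of lowest degree in $b$, and let
$\Lex_{a}$ keep those of highest degree in $a$. We use the same symbols for the
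resulting initial ideals and schemes. Write $\init$ for the effect of applying
$\Revlex_{b_n},\Lex_{a_n},\dots,\Revlex_{b_1},\Lex_{a_1}$ in turn. For $m\ge1$, the
variety $Y_{m,s}$ lies in $\{b_n=0\}=U_{n-1}\times\bA^1_{a_n}$ and is unchanged by
$\Revlex_{b_n}$.

\begin{proposition}[{cf.\ \cite[Proposition 2.3.11]{R}}]\label{p:degen}
The scheme $\Lex_{a_n}\Revlex_{b_n}Y_{m,s}$ is split in $U_{n-1}\times\bA^2$, and
$\init Y_{m,s}$ is a reduced union of coordinate subspaces. As schemes,
\begin{align*}
\Revlex_{b_n}Y^n_{0,s}&=(Y^n_{1,s}\cup Y^n_{2,s-1})\times\bA^1_{b_n},\\
\Lex_{a_n}Y^n_{2u+1,s}&=Y^{n-1}_{2u,s}\times\bA^1_{a_n},\\
\Lex_{a_n}Y^n_{2u+2,s}&=(Y^{n-1}_{2u,s}\times\{0\})\cup(Y^{n-1}_{2u+1,s}\times\bA^1_{a_n}).
\end{align*}
\end{proposition}

\begin{proof}
For the first sentence we follow Knutson \cite{K}. An element of $J^{[p]}$ is a sum
$\sum c_\alpha^pw^\alpha$ with $c_\alpha\in J$ and $0\le\alpha_i<p$, and no two
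summands share a monomial. So the inclusion $\sigma J\subseteq J^{[p]}$ persists when
$\sigma$ and $J$ are replaced by their initial form and initial ideal. On $\{b_n=0\}$,
\[
\det M_n=g(0)\det M_{n-1}=(\bar g(0)+a_n\bar f(0))\det M_{n-1}.
\]
Thus $\Lex_{a_n}\Revlex_{b_n}\delta_n=\pm a_nb_n\delta_{n-1}$ and
$\init\delta_n=\pm\prod a_ib_i$. Now apply \eqref{e:fedder} and Lemma \ref{l:graded}.

The ideal of $Y_{0,s}$ is a prime not containing $b_n$, so its $\Revlex_{b_n}$ initial
ideal is generated by setting $b_n=0$ in its elements. The first formula now follows
from \eqref{e:cut}, and the second follows from \eqref{e:odd}.

Both sides of the third formula are reduced, so we compare points. Parametrize
$Y^{n-1}_{2u,s}$ by the finite map $\nu(h,f_*,g_*)=(y^uhf_*,\,y^uhg_*)$, where
$(f_*,g_*)\in U_{n-1-u-s}$. Then $f=y^{u+1}hf_*$ and $g=y^uh(g_*+a_nf_*)$. So
$Y^n_{2u+2,s}$ is the image under $\nu\times\mathrm{id}$ of the hypersurface
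$g_*(0)+a_nf_*(0)=0$. The degeneration rescales $a_n$ by a parameter $\tau\to0$. Since
$\nu$ is finite, its total space is the image of the irreducible hypersurface
$\tau g_*(0)+a_nf_*(0)=0$. The special fibre is thus the image of
$\{a_n=0\}\cup\{f_*(0)=0\}$, as claimed.
\end{proof}

\subsection{Combinatorics and a geometric consequence}\label{s:comb}

As in \cite{R}, record a coordinate subspace by a word. For $i=1,\dots,n$, write
$\hat a$ if $a_i$ vanishes on the subspace and $a$ otherwise, and then write $\up$ if
$b_i$ does not vanish on it.

\begin{corollary}[{cf.\ \cite[Proposition 2.3.14]{R}}]
The components of $\init Y^n_{m,s}$ are given by the words
\[
(\text{blocks }a\up,\ \hat a\up,\ aa\up)\ \
(\text{blocks }aa,\ \hat a)\ \
(\text{one }a\text{ if }m\text{ is odd})
\]
with $n$ letters $a$ or $\hat a$, in which exactly $s$ blocks of the first part differ
from $a\up$, and the second part has $\lfloor m/2\rfloor$ blocks.
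\end{corollary}

\begin{proof}
Let $W^n_{m,s}$ be the set of words of the components. On points, degeneration commutes
with unions, so Proposition \ref{p:degen} gives
\begin{gather*}
W^n_{2u+1,s}=W^{n-1}_{2u,s}\,a,\qquad
W^n_{2u+2,s}=W^{n-1}_{2u,s}\,\hat a\ \cup\ W^{n-2}_{2u,s}\,aa,\\
W^n_{0,s}=W^{n-1}_{0,s}\,a\up\ \cup\ W^{n-1}_{0,s-1}\,\hat a\up\ \cup\ W^{n-2}_{0,s-1}\,aa\up .
\end{gather*}
Starting from the empty word, these rules produce the stated words.
\end{proof}

The next result is proved in \cite[Corollary 2.3.19]{R} when $s\le1$ or $t=0$. Our
argument is an instance of the method of Hochster and Eagon \cite{HE}.

\begin{proposition}
Every $Y_{m,s}$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
Each $Y_{m,0}$ is an affine space. For $s\ge1$, use downward induction on $m$. The
domain $k[Y_{m,s}]$ is positively graded by $\deg P_i=2n-i$. By \eqref{e:cut}, it
suffices to treat $Y'\cup Y''$, where $Y'=Y_{m+1,s}$ and $Y''=Y_{m+2,s-1}$. We may
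assume that $Y'$ is non-empty. Then $Y'$ and $Y''$ are Cohen--Macaulay of the same
dimension. Applying \eqref{e:cut} to $Y'$ shows that the reduced schemes $Y'\cap Y''$
and $Y'\cap\{P_{m+1}=0\}$ agree. So $Y'\cap Y''$ is Cohen--Macaulay of dimension one
less. The depth lemma, applied to
\[
0\to k[Y'\cup Y'']\to k[Y']\oplus k[Y'']\to k[Y'\cap Y'']\to0,
\]
finishes the proof.
\end{proof}

\section{Compatibly split subvarieties of $H_n$ for $n\le5$}\label{s:small}

\subsection{Reduction to the punctual Hilbert scheme}

Call $Z\subseteq H_d$ \textbf{punctual} if its members are supported at the origin. This
includes the point $H_0$. Let $Z[r,s,t]\subseteq H_{d+r+s+t}$ be the closure of the
locus obtained by adding to members of $Z$ general points: $r$ on the $x$-axis, $s$ on
the $y$-axis and $t$ in the plane.

\begin{proposition}[{cf.\ \cite[Proposition 2.1.1]{R}}]\label{p:reduce}
If $Z$ is a punctual split subvariety, then $Z[r,s,t]$ is split. If $p>n$, every split
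subvariety of $H_n$ has this form.
\end{proposition}

\begin{proof}
Let $V\subseteq H_d\times(\bA^2)^{n-d}$ be the open set where the $n-d$ points are
distinct and miss the subscheme, and let $j:V\to H_n$ take the union. This is a split
map, since on function fields it is the inclusion $K^{S_n}\subseteq K^{S_d}$. The first
claim follows from Lemma \ref{l:graded}.

The map $j$ is \'etale, because the tangent space $\Hom(I,k[x,y]/I)$ is a direct sum
over the points of the support. So $\mathcal O_V$ is spanned over $\mathcal O_{H_n}$ by
$p$-th powers, and preimages of split subvarieties are split. Let $p>n$, let
$Y\subseteq H_n$ be split, and take $d$ to be the length at the origin of its general
member. By Corollary \ref{c:chow}, the closed subset of $j^{-1}(Y)$ with punctual first
entry dominates $Y$. For dimension reasons it contains a component of $j^{-1}(Y)$. By
Lemma \ref{l:graded}, the closure of this component is $Z\times L$, with $Z$ punctual
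and split. By the choice of $d$, no factor of $L$ is the origin. So $Y=Z[r,s,t]$ for
some $r,s,t$.
\end{proof}

\subsection{The punctual subvarieties}

Let $\fm=\langle x,y\rangle$, and let $T=\bG_m^2$ scale $x$ and $y$. For an
$\fm$-primary ideal $\fa$, let $\bP(\fa)$ be the projective space of ideals of
codimension one in $\fa$ that contain $\fm\fa$. The plane $\bP(\fm^2)\subseteq H_4$
contains the line $\Lambda=\{I\mid xy\in I\}$ and the conic
$C=\{\fa_\lambda\mid\lambda\in\bP^1\}$, where
\[
\fa_\lambda=(x-\lambda y)\fm+\fm^3,\qquad
\fa_0=\langle x^2,xy,y^3\rangle,\qquad
\fa_\infty=\langle x^3,xy,y^2\rangle .
\]
Let $\Pi\subseteq H_5$ be the plane of ideals $\langle q\rangle+\fm^3$, with $q$ a
non-zero quadratic form. For $n\le1$ the punctual locus is a single split point.
Together with Proposition \ref{p:reduce}, the next theorem therefore lists all split
subvarieties of $H_n$ for $n\le5$ and $p>n$. For $n\le4$ it is
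\cite[Propositions 2.2.1, 2.2.2 and 2.2.5]{R}, and for $n=5$ it is
\cite[Conjecture 2.2.7]{R}.

\begin{theorem}\label{t:small}
Let $2\le n\le5$ and $p>n$. The punctual split subvarieties of $H_n$ are:
\begin{enumerate}
\item the lines $\bP(\langle x,y^{n-1}\rangle)$ and $\bP(\langle x^{n-1},y\rangle)$, and
their $T$-fixed points;
\item for $n=4$, also $\bP(\fm^2)$, $\Lambda$ and $C$;
\item for $n=5$, also $\Pi$, the planes $\bP(\fa_0)$ and $\bP(\fa_\infty)$, and the
three $T$-stable lines and three $T$-fixed points in each of the last two planes.
\end{enumerate}
\end{theorem}

The proof uses the torus in two ways. The splitting commutes with $T$, and $H_n$ is
covered by $T$-stable affine patches, one for each monomial ideal (see
\cite[Chapter 18]{MS}). On these patches $\phi$ divides weights by $p$, so split
subvarieties are $T$-stable by Lemma \ref{l:graded}. We also have the following form of
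an observation of Knutson (see \cite[Section 1.3.1]{R}).

\begin{lemma}\label{l:limit}
Let $Y\subseteq H_n$ be a split subvariety and $\gamma$ a one-parameter subgroup of
$T$. If $I\mapsto\lim_{\tau\to0}\gamma(\tau)I$ is a dominant rational map from $Y$ to a
subvariety $Y'$, then $Y'$ is split.
\end{lemma}

\begin{proof}
Let $\Spec A$ be a $T$-stable affine open subset of $Y$ meeting $Y'$. Grade $A$ so that
$a(\gamma(\tau)I)=\tau^ia(I)$ for $a\in A_i$. The limit of a general $I$ lies in
$\Spec A$, so $A_i=0$ for $i<0$, and the value of $a=\sum a_i$ at the limit is
$a_0(I)$. Thus the ideal of $Y'$ is $A_{>0}$, which $\phi$ preserves.
\end{proof}

In particular, if $T$ has a dense orbit on a split line or plane $\bP(\fa)$, then the
split subvarieties of $\bP(\fa)$ are exactly its coordinate subspaces.

\begin{proof}[Proof of Theorem \ref{t:small}]
The punctual varieties in the Main Theorem are the point $Y_{2n,0}$ and the curve
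$Y_{2n-1,0}$, whose closure is $\bP(\langle x,y^{n-1}\rangle)$. By symmetry and Lemma
\ref{l:limit}, everything in item 1 is split. An $\fm$-primary ideal not contained in
$\fm^2$ lies in $U_n$ or in its mirror image. So it remains to find the punctual split
subvarieties $Z$ all of whose members are contained in $\fm^2$. For $n=2$ there are
none. For $n=3$ there is only $\{\fm^2\}$, which appears in item 1.

\medskip\noindent\textbf{The case $n=4$.}
Here $Z\subseteq\bP(\fm^2)$. When the plane is contracted to the origin, an ideal tends
to the ideal of its top-degree forms. Apply this to the intersection of two general
conics, to the intersection of $\{xy=0\}$ with a general conic, and to the union of
$V(\fm^2)$ with a general point. We obtain dominant rational maps
\[
H_4\dashrightarrow\bP(\fm^2),\qquad H_0[2,2,0]\dashrightarrow\Lambda,\qquad
\{\fm^2\}[0,0,1]\dashrightarrow C,
\]
so the three targets are split. The splitting of $\bP(\fm^2)$ is given by a non-zero
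form of degree $3(p-1)$. By Subsection \ref{s:local}, its divisor is
$(p-1)(\Lambda+C)$, and any other $Z$ is a $T$-fixed point of $\Lambda\cup C$. These are
the two points $\fa_0,\fa_\infty$ of $\Lambda\cap C$, which appear in item 1.

\medskip\noindent\textbf{The case $n=5$: the plane $\Pi$.}
The splitting of $C\cong\bP^1$ is given by a form of degree $2(p-1)$ vanishing to order
$p-1$ at $0$ and $\infty$. It is therefore standard in the coordinate $\lambda$.
Composing a birational monomial map with $j$, we get a split map
\[
\rho:\bA^3\dashrightarrow X:=C[0,0,1],\qquad
(\lambda,\mu,\tau)\mapsto\fa_\lambda\cap\langle x-\mu\tau,\ y-\tau\rangle .
\]
This ideal is the kernel of the functional $F\mapsto\tau^{-2}F(\mu\tau,\tau)$ on
$\fa_\lambda$. The functional is polynomial in $\tau$ and takes the value $\mu-\lambda$
on $(x-\lambda y)y$. So $\rho$ is defined wherever $\lambda\ne\mu$, and
\[
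\rho(\lambda,\mu,0)=\langle(x-\lambda y)(x-\mu y)\rangle+\fm^3 .
\]
Hence $\Pi=(\bP^1\times\bP^1)/S_2$ is split, and its splitting is the restriction of the
standard one in $\lambda,\mu$. Apply Lemma \ref{l:quot} over affine open subsets of
$\Pi$, and Lemma \ref{l:graded} on the four standard charts of $\bP^1\times\bP^1$. The
proper split subvarieties of $\Pi$ are then the lines $\{x\mid q\}$ and $\{y\mid q\}$
and the points $q=x^2,xy,y^2$. All of them lie in $\bP(\fa_0)$ or $\bP(\fa_\infty)$.

\medskip\noindent\textbf{The case $n=5$: every $Z$ lies in one of the three planes.}
Put $\ell=x-\lambda y$ and substitute $\mu=\lambda+\kappa\tau$. Then $\rho$ becomes
\[
(\lambda,\kappa,\tau)\mapsto
\langle\ell^2-\kappa^2\tau y^3,\ \ \ell y-\kappa y^3,\ \ y^4-\tau y^3\rangle .
\]
The quotient by this ideal always has basis $1,x,y,y^2,y^3$, and $\lambda,\kappa,\tau$
are coefficients in the expansions of $xy$ and $y^4$. So $\lambda,\kappa,\tau$ are
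coordinates on an open subset of $X$ isomorphic to $\bA^3$. The substitution has
Jacobian $\tau$, so in these coordinates $\sigma=(\lambda(\lambda+\kappa\tau))^{p-1}$.
For $\lambda\ne0,\infty$, it follows that no proper split subvariety of $X$ contains the
point $(\lambda,0,0)=\ell\fm+\fm^4$. Since $Z\cap X$ is split and $X$ is not punctual,
$Z$ does not contain this point.

Now let $I\in Z\setminus\Pi$. By $T$-stability, $Z$ contains the ideal $I_0$ of
lowest-degree forms of $I$, which has Hilbert function $(1,2,1,1)$. The quadrics in
$I_0$ have a common linear factor $\ell$, as otherwise their multiples would fill
$\fm^3$. So $I_0=\ell\fm+\fm^4$, and by the above we may take $\ell=x$ or $\ell=y$. Then
$I\subseteq\fa_0$ or $I\subseteq\fa_\infty$. Being irreducible, $Z$ lies in $\Pi$,
$\bP(\fa_0)$ or $\bP(\fa_\infty)$.

\medskip\noindent\textbf{The case $n=5$: the other two planes are split.}
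As in \cite{R}, we intersect two split threefolds. The curves $y(x-y^2)=0$ and
$x(x-y)=0$ meet in the reduced point $(1,1)$ and in a subscheme of length $5$ at the
origin. The ideal $I_*$ of the latter lies in $\bP(\fa_0)$. Its $T$-orbit is dense there,
since $x^2\equiv xy\equiv y^3$ modulo $I_*$. We deform this complete intersection in two
ways, each time keeping the point $(1,1)$ fixed and discarding it.
\begin{itemize}
\item Replace $x-y$ by $x-(1+\tau)y+\tau$. For general $\tau$ this gives
$\langle x,y^3\rangle$ at the origin and the points $(-\tau,0)$ and $(\tau^2,\tau)$. So
$I_*\in\{\langle x,y^3\rangle\}[1,0,1]$.
\item Replace $x-y^2$ by $(1-\tau)x+\tau y-y^2$. For general $\tau$ this gives a member
of $\bP(\fm^2)$ at the origin and the point $(0,\tau)$. So $I_*\in\bP(\fm^2)[0,1,0]$.
\end{itemize}
These two split threefolds are distinct and $T$-stable, so $\bP(\fa_0)$ is a component
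of their intersection. Thus $\bP(\fa_0)$ is split, and its split subvarieties are its
coordinate subspaces. The same holds for $\bP(\fa_\infty)$ by symmetry.
\end{proof}

\begin{remark}
The analysis of $\Pi$ uses only the existence of certain split subvarieties, and Lemma
\ref{l:quot} for a group of order $2$. So the line $\{q=\alpha x^2+\beta y^2\}$ in $\Pi$
is not split for any odd $p$. This is \cite[Conjecture 2.2.9]{R}, which was checked there
by computer for $p\le23$.
\end{remark}

\end{document}
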